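\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\cW}{{\rm c}_{W}}
\newcommand{\cc}{{\rm c}}
\newcommand{\Rp}{R^\bullet\pi_*}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ob}{\operatorname{Ob}}
\begin{document}

\title{\textbf{Witten's top Chern class as a Chern class\\ on the universal Jacobian}}
\author{Claude}
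\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of $r$-spin curves, and more generally
Fan--Jarvis--Ruan--Witten theory, rests on a virtual cycle which in
positive genus is not a polynomial in the Chern classes of the direct
images of the universal line bundles. We show that it becomes such a
polynomial once it is pushed forward to the compactified universal Jacobian.
The formula holds in the Chow ring, in every genus, and for every chain
polynomial. Its restriction to the zero section is Gu\'er\'e's formula for the
product of the virtual cycle with $\lambda_g$. For $r$-spin curves we prove a
second formula, in cohomology, which only involves top Chern classes of vector
bundles on moduli of $r$th roots.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Mb^r_{g,n}$ be the proper stack of $r$th roots $S$ of
$(\omega^{\log})^{\otimes s}(-\sum_i m_i[x_i])$ on twisted curves.
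Chiodo \cite{Ch1} computes the Chern character of $\Rp S$. For $s=1$ he
asks how Witten's top Chern class $\cW$ of \cite{Wi1,PV,Ch3} is related to the Chern
classes of $\Rp S$, and for a closed formula for its intersection numbers.
The class $\cW$ is not a polynomial in these Chern classes. For theta
characteristics, for instance, it has degree zero and equals $1$ or $-1$
according to the parity.

The same difficulty affects the virtual cycle that Fan, Jarvis, and Ruan \cite{FJR}
attach to a quasihomogeneous polynomial $W$. For chain polynomials,
Gu\'er\'e expresses $\cW$ through Chern classes in genus zero \cite{Gu1}.
In higher genus he expresses the product $\lambda_g\cW$ \cite{Gu2,Gu3}, which vanishes on all curves with a nonseparating node.
Without $\lambda_g$, the invariants are known indirectly: one deforms the theory to a semisimple one and applies Teleman's
classification in cohomology \cite{Te,PPZ,HLSW}.

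Theorem \ref{thm:main} removes the factor $\lambda_g$. That factor is, up to sign,
the self-intersection of the zero section of the universal Jacobian, and
we show that Gu\'er\'e's formula is the restriction of an identity on the whole compactified Jacobian. This
identity computes the pushforward of $\cW$ to $\Mb_{g,n}$ in the Chow ring.

\subsection{Main theorem: a Thom--Porteous formula for Witten's class}
Let $\Jb_{g,n}$ be the fine compactified universal Jacobian of degree $0$
recalled in \S\ref{sect:jac}, and let $P$ be its universal line bundle.

\paragraph{The linear case: the zero section.}
The zero section is the locus where $P$ has a nonzero section. By the
Thom--Porteous formula, its class is
\begin{equation}\label{eq:porteous}
\cc_g(-\Rp P);
\end{equation}
see \cite{PRZ,CH}. This will be the case $N=0$ of our formula.

\paragraph{The nonlinear case: chain polynomials.}
Fix integers $a_1,\dots,a_N\ge2$ and set
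$$W=y_1^{a_1}y_2+\dots+y_{N-1}^{a_{N-1}}y_N+y_N^{a_N},\qquad r=a_1\cdots a_N.$$
Fix positive integers $m_{ij}$ for $1\le i\le n$ and $1\le j\le N$. On any $n$-pointed
twisted curve they define subsheaves
$$\Kcal_j=\omega^{\log}\bigl(-\textstyle\sum_i m_{ij}[x_i]\bigr)\subseteq\omega .$$
Starting from a line bundle $S$, we define line bundles $L_1,\dots,L_{N+1}$ and
weights $w_1,\dots,w_{N+1}$ by
\begin{equation}\label{eq:chain}
L_1=S,\quad L_{j+1}=\Kcal_j\otimes L_j^{\otimes-a_j};\qquad\quad
w_1=1,\quad w_{j+1}=-a_jw_j .
\end{equation}
A \emph{$W$-structure} is a line bundle $S$ with an isomorphism
$L_{N+1}\cong\Ocal$. Since $w_{N+1}=(-1)^Nr$, this says that $S$ is an
$r$th root of a fixed product $\Kcal$ of powers of the $\Kcal_j$. We assume that $r$ divides $\deg\Kcal$.
Then $W$-structures form one of the stacks $\Mb^r_{g,n}$, and it carries
Witten's class
$$\cW\in A^D(\Mb^r_{g,n}),\qquad D=d_1+\dots+d_N,\qquad d_j=-\chi(L_j).$$

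Now replace the isomorphism $L_{N+1}\cong\Ocal$ by an isomorphism $L_{N+1}\cong P$.
We get a smooth and proper stack $\Jb^r_{g,n}$ over $\Jb_{g,n}$, on which $d_{N+1}=g-1$. The preimage of the zero
section is a closed substack of codimension $g$,
$$\iota\colon\Mb^r_{g,n}\hookrightarrow\Jb^r_{g,n}.$$

\begin{thm}\label{thm:main}
Let $n\ge1$ and $2g-2+n>0$. For any chain polynomial $W$ and any positive $m_{ij}$ as above, set
$$F_k=\sum_{k_1+\dots+k_{N+1}=k}\ \prod_{j=1}^{N+1}
w_j^{\,d_j-k_j}\,\cc_{k_j}(-\Rp L_j)\ \in A^k(\Jb^r_{g,n}).$$
Then
$$\iota_*\cW=w_{N+1}F_{D+g}\qquad\text{and}\qquad F_k=0\ \text{ for }k>D+g.$$
\end{thm}

No concavity is assumed. For $r$-spin curves, that is, for $W=y^r$, the formula reads
\begin{equation}\label{eq:rspin}
\iota_*\cW=\sum_{i+j=D+g}(-r)^{g-i}\,\cc_i(-\Rp P)\,\cc_j(-\Rp S).
\end{equation}

\subsection{Applications and a second formula}

\paragraph{Invariants of singularities.}
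Theorem \ref{thm:main} writes every narrow invariant of a sum of chain
polynomials, with maximal symmetry group, in terms of ordinary Chern classes on smooth
and proper stacks. This includes the ADE singularities; see Section \ref{sect:appl}.

\paragraph{Witten's class from roots of $\Ocal$.}
Two applications are presented in \cite{Ch1}: orbifold Gromov--Witten
theory ($s=0$) and $r$-spin theory ($s=1$). Our second theorem derives the
latter from the former. Let $p$ be the projection to $\Mb_{g,n}$. For
$m_i\in\{1,\dots,r-1\}$ write
$$\mathsf W_g(m_1,\dots,m_n)=p_*\cW,\qquad
\mathsf H_g(m_1,\dots,m_n)=p_*\cc_{\rm top}(R^1\pi_*S).$$
On the left $S$ is the universal $r$th root of $\omega^{\log}(-\sum_i m_i[x_i])$.
On the right it is the universal $r$th root of $\Ocal(-\sum_i m_i[x_i])$;
this has no sections on any fibre, so $R^1\pi_*S$ is a vector bundle.
Either class is zero if there are no roots. Let
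$\nu_\ell\colon\Mb_{g,n+\ell}\to\Mb_{g,n}$ forget the last $\ell$ markings.

\begin{thm}\label{thm:second}
Let $r\ge2$, $n\ge1$, and $2g-2+n>0$. For $h\ge0$ set
$$\Phi_h=\sum_{\ell\ge0}\frac{r^\ell}{\ell!}
\sum_{\substack{b_1+\dots+b_\ell=h\\ 0<b_j<r}}
\frac{\nu_{\ell*}\mathsf H_g(m_1,\dots,m_n,\,r-b_1,\dots,r-b_\ell)}{b_1\cdots b_\ell}.$$
In $H^*(\Mb_{g,n},\QQ)$ we have
$$\mathsf W_g(m_1,\dots,m_n)=(-1)^n\,\Phi_{2g-2+n}\qquad\text{and}\qquad
\Phi_h=0\ \text{ for }h>2g-2+n.$$
\end{thm}

The sum is finite, and each term is computed by \cite[Thm.~1.1.1]{Ch1}.

\paragraph{Earlier ideas used here.}
The weights $w_j$ give the $\GG_m$-symmetry that $W$ acquires when its last
monomial is deleted. Using this symmetry is Gu\'er\'e's idea \cite{Gu1,Gu3}.
Treating the coefficient of a monomial as a section of a variable line bundle comes from Witten's gauged linear
sigma model \cite{Wi2}; see \cite{CL,CLLL} for algebraic versions. What we add is
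to let that line bundle vary in $\Jb_{g,n}$. There a nonzero section
vanishes nowhere (Lemma \ref{lem:section}), and for this reason no boundary terms appear.

A genus-zero relation between the theory of $W$ and the Gromov--Witten theory of affine orbifolds is due to Lee, Priddis, and Shoemaker
\cite{LPS}. The proof of Theorem \ref{thm:second} takes a limit of
Givental--Teleman graph sums. Other limits of this kind are taken in \cite{PPZ,GJ}.

\paragraph{What is not proved.}
Theorem \ref{thm:main} determines $\iota_*\cW$ and $p_*\cW$, but not $\cW$ itself.
It does not cover loop polynomials or nonmaximal symmetry groups; see Remark \ref{rem:loop}.

\subsection{Terminology}
We work over $\CC$, and Chow groups have rational coefficients. We write
$\omega^{\log}=\omega(\sum_i[x_i])$. A \emph{twisted curve} is a balanced
twisted curve with stabilizer $\mu_r$ at every node and trivial stabilizers
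elsewhere. All universal curves are denoted by $\pi$.

We set $T=\GG_m$ and $A_T^*({\rm pt})=\QQ[t]$. If $T$ acts with weight $w\neq0$ on the
fibres of a vector bundle $V$ of rank $d$, the equivariant Euler class of $V$ is
$$e_T(V)=\textstyle\sum_k\cc_k(V)(wt)^{d-k}.$$
It is invertible once $t$ is inverted.

\subsection{Structure of the paper}
Section \ref{sect:setup} recalls the definition of $\cW$ and introduces $\Jb^r_{g,n}$.
Section \ref{sect:proof} contains the proofs of the two theorems, which are independent
of each other. Section \ref{sect:appl} draws the consequences.

\section{Previous results on virtual cycles and Jacobians}\label{sect:setup}

\subsection{Witten's class via cosections}\label{sect:cosection}
We recall the construction of \cite{CL,CLL} in a form that we can use twice.
Let $X$ be a smooth Deligne--Mumford stack, and let $\pi\colon\Ccal\to X$ be a
twisted curve whose coarse curve is projective over $X$. Consider finitely many line
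bundles $L_j$ on $\Ccal$ and a \emph{potential}
$$\Wcal\colon\textstyle\bigoplus_jL_j\longrightarrow\omega .$$
By this we mean a sum of monomials, each given by a homomorphism to $\omega$ from a tensor
product of nonnegative powers of the $L_j$.

Each $\Rp L_j$ is represented, compatibly with base change, by a complex of
vector bundles $A_j\to B_j$. Put $A=\bigoplus A_j$ and $B=\bigoplus B_j$. The stack
$Y$ of sections $\phi=(\phi_j)$, with $\phi_j\in H^0(L_j)$, is the zero locus of the
induced section of $B$ on the smooth stack $\Tot(A)$. Hence $Y$ has a
perfect obstruction theory, dual to
\begin{equation}\label{eq:obs}
T_{\Tot(A)}|_Y\longrightarrow B|_Y .
\end{equation}
The obstruction sheaf $\Ob$ is the cokernel of \eqref{eq:obs}. It is therefore also the
cokernel of an induced map $T_X\to\bigoplus_jR^1\pi_*L_j$ on $Y$. Define
$$\sigma\colon\textstyle\bigoplus_jR^1\pi_*L_j\longrightarrow R^1\pi_*\omega=\Ocal_Y,
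\qquad(\dot\phi_j)\longmapsto\sum_j\partial_j\Wcal(\phi)\,\dot\phi_j .$$

\begin{lem}[cf.\ \cite{CL,CLL}]\label{lem:cosection}
The map $\sigma$ factors through $\Ob$. It vanishes at a point $\phi$ if and only if
all the sections $\partial_j\Wcal(\phi)\in H^0(\omega\otimes L_j^\vee)$ are zero.
\end{lem}
\begin{proof}
Work over an affine scheme \'etale over $Y$. A section of $T_X$ gives a first-order
deformation of $(\Ccal,L_j)$. Its image in $\bigoplus R^1\pi_*L_j$ is the
obstruction to extending $\phi$, and is represented by the differences of local extensions.
Applying $\Wcal$ to those local extensions, we see that $\sigma$ sends this
class to the obstruction to extending the section $\Wcal(\phi)$ of $\omega$. The latter is
zero, because $\pi_*\omega$ is locally free and commutes with base change.
The second claim is Serre duality.
\end{proof}

Let $Z\subseteq Y$ be the locus where $\sigma$ vanishes.

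\begin{thm}[Kiem and Li \cite{KL}; see \cite{CKL} for the equivariant case]\label{thm:KL}
The obstruction theory and the cosection $\sigma$ determine a class $[Y]_\sigma\in A_*(Z)$,
compatibly with \'etale pullback. Its image in $A_*(Y)$ is the virtual class. In particular, its
image in $A_*(\Tot(A))$ is the Euler class of $B$. If $T$ acts on these data and $\sigma$ is
invariant, the same holds in $T$-equivariant Chow groups.\qed
\end{thm}

\begin{defn}
Take $X=\Mb^r_{g,n}$ and the line bundles $L_1,\dots,L_N$. By \eqref{eq:chain}, the $j$th
monomial of $W$ takes values in $\Kcal_j\subseteq\omega$, so $W$ is a potential.
We write $Y_W$ for the stack of sections. Since $W$ has an isolated critical point,
$Z$ is the zero section $X$. We set $\cW=[Y_W]_\sigma$.
\end{defn}

\begin{rem}\label{rem:compare}
If the $L_j$ have no sections on any fibre, then $\cW=\cc_{\rm top}(\bigoplus R^1\pi_*L_j)$. This is the sign
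convention of \cite{Ch1}. A narrow sector of the maximal symmetry group of $W$ is given by
phases $\theta_{ij}\in(0,1)$. It corresponds to
$m_{ij}=a_j\theta_{ij}+\theta_{i,j+1}$, with $\theta_{i,N+1}=0$.
By \cite{CLL}, the class $\cW$ then agrees with the classes of \cite{PV,Ch3} and, in
homology, with that of \cite{FJR}, up to the usual normalizations.
Imposing the stabilizer $\mu_r$ at all nodes does not affect
the pushforward to $\Mb_{g,n}$; compare \cite[Prop.~4.3.7]{Ch2}.
\end{rem}

\subsection{Roots of order $r$ over the compactified Jacobian}\label{sect:jac}
Let $C$ be a stable $n$-pointed curve and $I$ a torsion-free sheaf of rank one with
$\chi(I)=\chi(\Ocal_C)$. For a proper subcurve $C'$, let $k_{C'}$ be the number of points where $C'$ meets
the complementary subcurve, and let $I_{C'}$ be $I|_{C'}$ modulo torsion. The sheaf $I$ is \emph{quasistable} if
\begin{equation}\label{eq:stab}
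\chi(I_{C'})-\chi(\Ocal_{C'})\ge-k_{C'}/2
\end{equation}
for all $C'$, with strict inequality when $x_1\in C'$.

Quasistable sheaves trivialized at $x_1$ form a smooth and proper
Deligne--Mumford stack $\Jb_{g,n}$ of dimension $4g-3+n$, representable over
$\Mb_{g,n}$ \cite{Es,Me,KP}. The sheaf $\Ocal_C$ is quasistable and defines the zero section.
Insert a projective line at each node where $I$ is not
locally free. Then $I$ is the direct image of a line bundle $P$ which has degree $1$ on the inserted
lines and the same cohomology as $I$. This correspondence holds in families \cite{EP}.

\begin{lem}\label{lem:section}
If $I$ is quasistable, every nonzero map $\Ocal_C\to I$ is an isomorphism.
Hence a nonzero section of $P$ vanishes nowhere, and exists only over the zero section.
\end{lem}
\begin{proof}
The image of the map is $\Ocal_{C''}$ for some subcurve $C''$. Suppose that $C''\ne C$, and let $C'$ be the complementary
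subcurve. The kernel of $I\to I_{C'}$ contains $\Ocal_{C''}$ with finite colength.
Therefore
$$\chi(I_{C'})+\chi(\Ocal_{C''})\le\chi(I)=\chi(\Ocal_{C'})+\chi(\Ocal_{C''})-k_{C'},$$
which contradicts \eqref{eq:stab}. So the map is injective, and it is
bijective because $\chi(I)=\chi(\Ocal_C)$.
\end{proof}

\begin{defn}
An object of $\Jb^r_{g,n}$ consists of
\begin{enumerate}
\item a semistable curve with a line bundle $P$, defining an object of $\Jb_{g,n}$;
\item a twisted curve $\Ccal$ having this semistable curve as its coarse space;
\item a line bundle $S$ on $\Ccal$ and an isomorphism between $L_{N+1}$ and the pullback of $P$.
\end{enumerate}
\end{defn}

\begin{rem}
The stack $\Jb^r_{g,n}$ is smooth, proper, of Deligne--Mumford type, and of dimension $4g-3+n$.
Indeed, $\Jb_{g,n}$ is smooth over the stack of prestable curves. The stack of twisted
curves is smooth, and it is proper and quasifinite over that of prestable curves \cite{Ol}. So the data 1 and 2 form
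a smooth and proper stack. Datum 3 is an $r$th root of $\Kcal\otimes P^{\pm1}$. This line bundle
is pulled back from the coarse curve and has degree divisible by $r$. It therefore has
$r^{2g}$ roots on every fibre, and the stack of roots is proper and \'etale over the base \cite[\S3]{Ch2}.
By construction, the preimage of the zero section is $\Mb^r_{g,n}$.
\end{rem}

\section{Witten's class in terms of Chern classes}\label{sect:proof}

\subsection{The proof of the main theorem}
We abbreviate $M=\Mb^r_{g,n}$, $J=\Jb^r_{g,n}$, and $w=w_{N+1}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are three steps.
\begin{enumerate}
\item We construct an equivariant virtual cycle over $J$ and find its support.
\item We identify this cycle with $\cW$ away from the zero section.
\item We compare it with the equivariant Euler class.
\end{enumerate}

\noindent Step 1. Apply \S\ref{sect:cosection} to $X=J$, to the $N+1$ line bundles
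$L_1,\dots,L_{N+1}$, and to the potential
$$\Wcal=y_1^{a_1}y_2+\dots+y_N^{a_N}y_{N+1}.$$
(The coarse curve is projective over $J$, because $(\omega^{\log})^{\otimes k}\otimes P$ is relatively ample for large $k$.)
Let $T$ act trivially on $J$, and with weight $w_j$ on $L_j$, $A_j$, and $B_j$. Since
$a_jw_j+w_{j+1}=0$, the potential is invariant, and so is $\sigma$. We obtain
$[Y]_\sigma\in A^T_*(Z)$.

By Lemma \ref{lem:cosection}, a point of $Z$ satisfies
$$\phi_N^{a_N}=0,\qquad\phi_{j-1}^{a_{j-1}}+a_j\phi_j^{a_j-1}\phi_{j+1}=0\quad(2\le j\le N).$$
The curve is reduced, the maps $\Kcal_j\to\omega$ are injective, and $a_j\ge2$. So
descending induction gives $\phi_N=\dots=\phi_1=0$. Conversely, all partial
derivatives of $\Wcal$ vanish at such a point. The section $\phi_{N+1}\in H^0(P)$ is
arbitrary, and Lemma \ref{lem:section} gives
\begin{equation}\label{eq:Z}
Z=J\cup\mathbb L .
\end{equation}
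Here $J$ is the zero section of $\Tot(A)$, and $\mathbb L=M\times\mathbb A^1$ is the line
subbundle of $A|_M$ spanned by the section $1$ of $P|_M=\Ocal$. It has weight $w$.

\medskip
\noindent Step 2. We claim that the restriction of $[Y]_\sigma$ to
$Z\setminus J=M\times\GG_m$ is the pullback of $\cW$ from $M$.

Let $U$ be the zero locus of the section of $B_{N+1}$ on $\Tot(A_{N+1})\setminus J$.
It classifies objects of $J$ with a section of $P$ that is nonzero on every fibre. By
Lemma \ref{lem:section}, such a section trivializes $P$. Its value at $x_1$ therefore
gives an isomorphism of stacks $U\cong M\times\GG_m$. So $U$ is smooth of dimension
$$3g-2+n=\dim J+\chi(P)=\dim\Tot(A_{N+1})-\operatorname{rk}B_{N+1}.$$
Hence the section cutting out $U$ is transverse.

Let $Y^\circ\subset Y$ be the open substack where $\phi_{N+1}\neq0$. Put
$A'=\bigoplus_{j\le N}A_j$ and $B'=\bigoplus_{j\le N}B_j$. On $Y^\circ$, the complex
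\eqref{eq:obs} contains the subcomplex
\begin{equation}\label{eq:sub}
T_{\Tot(A'|_U)}\longrightarrow B',
\end{equation}
and the quotient is acyclic by transversality. Thus \eqref{eq:sub} defines the same
obstruction theory. In this presentation $\Ob$ is a quotient of
$\bigoplus_{j\le N}R^1\pi_*L_j$, and the cosection is
$\sum_{j\le N}\partial_j\Wcal(\phi)\dot\phi_j$.

On the slice $\phi_{N+1}=1$ the potential is $W$, and the stack of sections is $Y_W$.
The action map $Y_W\times T\to Y^\circ$ is \'etale and $T$-equivariant. It pulls
\eqref{eq:sub} and the invariant cosection $\sigma$ back to the data of $Y_W$, multiplied by
the smooth factor $T$. So $[Y^\circ]_\sigma$ pulls back to $\cW\times[T]$ under the map
$$M\times T\longrightarrow M\times\GG_m,\qquad(x,\lambda)\longmapsto(x,\lambda^w).$$
This map is finite and \'etale of degree $r$, so pullback along it is injective on rational equivariant Chow groups.
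The claim follows.

\medskip
\noindent Step 3. Let $\gamma\in A^T_*(Z)$ be obtained by pulling $\cW$ back to
$\mathbb L$ and pushing forward to $Z$. By Step 2, $[Y]_\sigma-\gamma$
vanishes on $Z\setminus J$. By excision, it is the image of a class
$$\beta\in A^*_T(J)=A^*(J)[t].$$

Push the equality $[Y]_\sigma=\beta+\gamma$ forward to $\Tot(A)$, and then intersect with the zero section.
By Theorem \ref{thm:KL}, the left hand side gives $e_T(B)$. The class $\beta$ gives
$e_T(A)\beta$. The class $\gamma$ gives $\iota_*\bigl(\cW\cdot e_T(A|_M/\mathbb L)\bigr)$.
Since $e_T(\mathbb L)=wt$, the projection formula yields
\begin{equation}\label{eq:pole}
\frac{e_T(B)}{e_T(A)}=\beta+\frac{\iota_*\cW}{wt}\qquad\text{in }A^*(J)[t,t^{-1}].
\end{equation}
On the other hand, $B_j-A_j=-\Rp L_j$ has rank $d_j$, and $d_1+\dots+d_{N+1}=D+g-1$. Hence
$$\frac{e_T(B)}{e_T(A)}=\prod_{j=1}^{N+1}\sum_{k\ge0}\cc_k(-\Rp L_j)(w_jt)^{d_j-k}
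=\sum_{k\ge0}F_k\,t^{D+g-1-k}.$$
As $\beta$ is a polynomial in $t$, comparing the negative powers of $t$ in
\eqref{eq:pole} proves both assertions.
\end{proof}

\subsection{An example}
\begin{exa}[$1$-pointed genus-$1$ curves]\label{exa:11}
Take $g=n=1$ and all $m_{1j}=1$, so that $\Kcal_j=\omega$ and all $d_j$ vanish. Then $p_*\cW$ is a number,
and Theorem \ref{thm:main} gives
$$\iota_*\cW=w_{N+1}\textstyle\sum_{j=1}^{N+1}w_j^{-1}\,\cc_1(-\Rp L_j).$$
The fibre of $\Jb^r_{1,1}$ over an elliptic curve $E$ is a $\mu_r$-gerbe over
$\operatorname{Pic}^0(E)$, which parametrizes $S$. On $\operatorname{Pic}^0(E)$, the class
$\cc_1(-\Rp S^{\otimes w_j})$ is that of the $w_j$-torsion points, so it has degree $w_j^2$. Therefore
$$p_*\cW=(-1)^N(w_1+\dots+w_{N+1}).$$
For $W=y^r$ we get $r-1$, and hence Witten's value $\int\psi_1\cW=(r-1)/24$.
For $N=2$ we get $a_1a_2-a_1+1$. This is the Milnor number of the mirror polynomial $y_1^{a_1}+y_1y_2^{a_2}$, as expected.
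\end{exa}

\subsection{A different approach via an orbifold line}
We now prove Theorem \ref{thm:second}. We use the following three known results.

\begin{enumerate}
\item[A)] \emph{The Givental--Teleman formula} (\cite{Te}, in the form given in \cite{PPZ}).
Consider a homogeneous cohomological field theory with unit, at a semisimple point.
Suppose that the eigenvalues $c_i$ of multiplication by the Euler field are distinct.
Let $\epsilon_i$ be the idempotents, and put $\Delta_i=(\epsilon_i,\epsilon_i)^{-1}$. Let $V$ be the skew
matrix of the grading operator in the orthonormal frame $\Delta_i^{1/2}\epsilon_i$.
Define $R(\zeta)=1+R_1\zeta+\cdots$ by
\begin{equation}\label{eq:R}
\begin{aligned}
(c_j-c_i)(R_{k+1})_{ij}&=\bigl((k+V)R_k\bigr)_{ij}\qquad(i\ne j),\\
(k+1)(R_{k+1})_{ii}&=-\textstyle\sum_{j\ne i}V_{ij}(R_{k+1})_{ji}.
\end{aligned}
\end{equation}
Then each class of the theory is a finite sum over stable graphs, weighted by $1/|{\rm Aut}|$, whose vertices are coloured by
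the indices $i$. A leg with insertion $v$ at a vertex of colour $i$ carries $(R^{-1}(\psi)v)_i$. An edge carries the corresponding entry of
$\bigl(1-R^{-1}(\psi)R^{-1}(\widehat\psi)^{\rm t}\bigr)/(\psi+\widehat\psi)$.
A vertex of colour $i$, genus $g'$, and valence $n'$ carries
$$\Delta_i^{(2g'-2+n')/2}\sum_{\ell\ge0}\frac1{\ell!}\,\nu_{\ell*}\prod_{a=1}^{\ell}T_i(\psi_{n'+a}),$$
where $T_i(\zeta)=\zeta\bigl(1-\sum_jR^{-1}(\zeta)_{ij}\Delta_i^{1/2}\Delta_j^{-1/2}\bigr)$.

\item[B)] \emph{The $r$-spin theory} \cite{JKV,PPZ}. The classes $\mathsf W_g$ form a homogeneous
theory with unit, with basis $e_1,\dots,e_{r-1}$ and pairing $\delta_{j+k,r}/r$. (They are $(-1)^Dr^{g-1}$ times the classes of
\cite{PPZ}.) The grading operator multiplies $e_k$ by $k/r-1/2$. The Frobenius manifold is the space of polynomials
$$G(u)=u^r+s_{r-2}u^{r-2}+\dots+s_0 .$$
Its tangent algebra is the algebra of functions on the critical points $u_i$ of $G$, and
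$$c_i=G(u_i),\qquad\Delta_i=G''(u_i),\qquad e_k=\tfrac1k\bigl[\tfrac d{du}G^{k/r}\bigr]_+ ,$$
where $[\ ]_+$ is the polynomial part at infinity. The shifted classes $\mathsf W^G_g$ are
polynomial in $G$, and equal $\mathsf W_g$ at $G=u^r$.

\item[C)] \emph{The orbifold line $\PP(1,r)$} \cite{MT}. Its orbifold cohomology has a
basis $1,\varphi_1,\dots,\varphi_{r-1},\xi$, where $\varphi_k$ has age $k/r$ and $\xi$ is the class of an ordinary point.
The grading operator is diagonal in this basis and multiplies $\varphi_k$ by $k/r-1/2$. The Frobenius manifold is the space of functions
$$f(z)=(\text{monic polynomial of degree }r)+Q/z .$$
Its tangent algebra is the algebra of functions on the critical points $z_i$ of $f$, with
$c_i=f(z_i)$ and $\Delta_i=z_i^2f''(z_i)$. The flat coordinates are $\log Q$, along $\xi$, and
the coefficients $t_b$ of the expansion at infinity
\begin{equation}\label{eq:flat}
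r\log z=\log f-\textstyle\sum_{b=1}^rt_bf^{-b/r}+O(f^{-1-1/r}).
\end{equation}
Here $t_b$ is the coordinate along $\varphi_{r-b}$, with $\varphi_0=1$.
\end{enumerate}

Let $\Omega(t,Q)=\sum_dQ^d\,\Omega_d(t)\in H^*(\Mb_{g,n})$ be the Gromov--Witten class of
$\PP(1,r)$, in the sense of \cite{AGV}, with insertions $\varphi_{m_1},\dots,\varphi_{m_n}$ and shifted by $t$.
It does not depend on $t_r$. It is a polynomial, because each of $Q,t_1,\dots,t_{r-1}$ lowers the cohomological degree.
A map of degree zero with a twisted marking factors through $B\mu_r$, and its
obstruction space is $H^1$ of the pullback of the tangent line. Therefore
\begin{equation}\label{eq:Omega0}
\Omega_0(t)=\sum_{\ell\ge0}\ \sum_{0<b_1,\dots,b_\ell<r}\frac{t_{b_1}\cdots t_{b_\ell}}{\ell!}\,
\nu_{\ell*}\mathsf H_g(m_1,\dots,m_n,r-b_1,\dots,r-b_\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Fix $G$ with $r-1$ distinct critical values, and fix $q\ne0$. We let $\tau\to\infty$ in the family
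$$f(z)=G(z-\tau)+Q/z,\qquad Q=q/G'(-\tau).$$
By \eqref{eq:flat}, the coordinates $t_b=t_b(\tau,G)$ are polynomials in $\tau$ and $G$, and do not depend on $q$.

\medskip
\noindent Step 1. We write the flat basis as functions of $z$. Clearly $\xi=Q/z$. Differentiating
\eqref{eq:flat} gives $\partial f/\partial t_b=\frac1rzf'f^{-b/r}+O(z^{-1})$, and the left hand side is a polynomial in $z$. So, for $0<k<r$,
$$\varphi_k=\tfrac1k\bigl[z\tfrac d{dz}f^{k/r}\bigr]_+ .$$
The term $Q/z$ does not affect this polynomial part, and a derivative has no term in $z^{-1}$. Hence
\begin{equation}\label{eq:phi}
\varphi_k=z\,e_k(z-\tau).
\end{equation}

\noindent Step 2. The $r+1$ critical points solve $z^2G'(z-\tau)=Q$. They fall into two groups:
$$\begin{array}{lll}
z_i=\tau+u_i+o(1),&c_i=G(u_i)+o(1),&\Delta_i\sim\tau^2G''(u_i);\\[2pt]
z_\pm\sim\pm\sqrt q/G'(-\tau),\quad&c_\pm=G(-\tau)\pm2\sqrt q+o(1),\quad&\Delta_\pm\to\pm2\sqrt q .
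\end{array}$$
A vector $v$ has coordinates $v(z_i)\Delta_i^{-1/2}$ in the orthonormal frame.
On the first group, by \eqref{eq:phi}, the coordinates of $\varphi_k$ tend to $e_k(u_i)G''(u_i)^{-1/2}$, and those of $1$ and $\xi$ tend to zero.
On the second group, the coordinates of $\varphi_k$ are $O(\tau^{k-r})$ and tend to zero, while those of $1$ and $\xi$
tend to an invertible $2\times2$ matrix.

So the change of basis has an invertible block diagonal limit. The gradings of $\varphi_k$ and $e_k$ agree.
Hence $V$ converges to a block diagonal matrix whose first block is the matrix $V$ of the $r$-spin theory at $G$.

\medskip
\noindent Step 3. The differences $c_i-c_j$ have nonzero limits within each group, and have exact order
$\tau^r$ between the groups. By induction on $k$ in \eqref{eq:R}, each $R_k$ converges, its entries outside the
blocks are $O(\tau^{-r})$, and its first block tends to the matrix $R_k$ of the $r$-spin theory at $G$. The same is true of the coefficients of $R^{-1}$.

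Since $\Delta_i^{1/2}\Delta_j^{-1/2}=O(\tau)$ and $r\ge2$, the entries outside the blocks do not
contribute to the limit of $T_i$. Thus all legs, edges, and series $T_i$ converge, and on the first group they
converge to those of the $r$-spin theory.

It remains to consider the factors $\Delta_i^{(2g'-2+n')/2}$. They have order $\tau^{2g'-2+n'}$ on the first group
and are bounded on the second. The numbers $2g'-2+n'$ are positive and add up to $2g-2+n$.
After division by $\tau^{2g-2+n}$, only the graphs coloured entirely by the first group survive. So
$$\lim_{\tau\to\infty}\ \tau^{-(2g-2+n)}\sum_dq^d\,G'(-\tau)^{-d}\,\Omega_d\bigl(t(\tau,G)\bigr)=\mathsf W^G_g(m_1,\dots,m_n).$$

\noindent Step 4. The expression under the limit is a polynomial in $q$ of bounded degree, and it converges for every
$q\ne0$. Hence its coefficients converge. Take the constant term. We find that the polynomial $\Omega_0(t(\tau,G))$
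has degree at most $2g-2+n$ in $\tau$, and that its coefficient in that degree is $\mathsf W_g^G(m_1,\dots,m_n)$.

This is a polynomial identity in $G$, so it also holds at $G=u^r$. There
$$r\log z=\log f+r\log(1+\tau f^{-1/r})+O(f^{-1-1/r}),$$
so $t_b=r(-\tau)^b/b$. By \eqref{eq:Omega0}, we have $\Omega_0=\sum_h(-\tau)^h\Phi_h$, and the theorem follows.
\end{proof}

\begin{exa}
For $g=n=m_1=1$ the theorem reads $\mathsf W_1(1)=-r\,\nu_{1*}\mathsf H_1(1,r-1)$.
On a general fibre of $\Mb_{1,2}\to\Mb_{1,1}$, the classes $\kappa_1$, $\psi_1$, $\psi_2$, and the boundary all have degree $1$.
The morphism $p$ has degree $r$. By \cite[Thm.~1.1.1]{Ch1},
$$\nu_{1*}\mathsf H_1(1,r-1)=-r\bigl(B_2(0)-B_2(1/r)\bigr)=-(r-1)/r .$$
We find $\mathsf W_1(1)=r-1$, as in Example \ref{exa:11}.
\end{exa}

\section{Applications}\label{sect:appl}

\subsection{Enumerative geometry of $W$-structures}
Let $\rho\colon\Jb^r_{g,n}\to\Mb_{g,n}$ be the projection. Since $p=\rho\circ\iota$, Theorem \ref{thm:main} gives the following.

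\begin{cor}\label{cor:push}
For every chain polynomial, $p_*\cW=(-1)^Nr\,\rho_*F_{D+g}$ in $A^D(\Mb_{g,n})$. In particular,
$$\int_{\Mb^r_{g,n}}\cW\,\psi_1^{l_1}\cdots\psi_n^{l_n}
=(-1)^Nr\int_{\Jb^r_{g,n}}F_{D+g}\ \rho^*(\psi_1^{l_1}\cdots\psi_n^{l_n}).$$
\end{cor}

For a sum of polynomials in disjoint variables, with maximal symmetry group, $p_*\cW$ is the product of the classes
of the summands. So the corollary applies to all sums of chains. These include $A_{r-1}$,
the chains with exponents $(2,k-1)$ and $(k-1,2)$ giving $D_k$ and its transpose, the Fermat sums $E_6$ and $E_8$, and $E_7$.

\begin{exa}
The singularity $E_7$ is the chain $y_1^3y_2+y_2^3$, with weights $(1,-3,9)$. In every genus,
$$\iota_*\cW=\sum_{i+j+k=D+g}(-3)^{d_2-j}\,9^{\,g-k}\,\cc_i(-\Rp L_1)\,\cc_j(-\Rp L_2)\,\cc_k(-\Rp P).$$
\end{exa}

\begin{rem}
The right hand side of Corollary \ref{cor:push} is accessible to Grothendieck Riemann--Roch.
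Each $L_j$ is an $r$th root of a line bundle pulled back from the coarse curve, and the formula of \cite{Ch1} is extended to
such roots in \cite{JPPZ}. Pushforwards of the resulting classes from $\Jb_{g,n}$ to $\Mb_{g,n}$ are studied in \cite{BMSY}.
\end{rem}

\subsection{Hodge integrals}
Let $\mathbb H$ be the Hodge bundle. The transversality in Step 2 of the proof of Theorem \ref{thm:main} identifies the
normal bundle of $\iota$ with $R^1\pi_*\Ocal=\mathbb H^\vee$. Applying $\iota^*$ to the theorem, we recover
Gu\'er\'e's formula in its form with equivariant Euler classes.

\begin{cor}[Gu\'er\'e \cite{Gu2,Gu3}]
In $A^*(\Mb^r_{g,n})$ we have
$$(-1)^g\lambda_g\,\cW=\sum_{k+k_1+\dots+k_N=D+g}(-1)^k\,w_{N+1}^{\,g-k}\,\lambda_k\prod_{j=1}^Nw_j^{\,d_j-k_j}\,\cc_{k_j}(-\Rp L_j).$$
\end{cor}

\begin{rem}\label{rem:loop}
The shape of $W$ enters the proof through \eqref{eq:Z}. For a loop polynomial, whose last monomial is $y_N^{a_N}y_1$,
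the locus $Z$ also contains the points where $\phi_N$ is the only nonzero section. These can contribute further poles to \eqref{eq:pole}.
For a nonmaximal group, such as the one used for the quintic threefold, the moduli stack is
only a union of some components of the stack for the maximal group. Our argument does not separate
these components. We leave both cases open.
\end{rem}

\end{document}
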